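\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\Res}{Res}

\title[Low degree subschemes of twisted Grassmannians]{Points and zero-cycles on low degree subschemes of twisted Grassmannians over global function fields}
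\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hypersurface of Pl\"ucker degree $d$ in a form of $\Gr(\ell,m)$ with vanishing elementary obstruction over a global function field. Starr and Xu showed that $X$ has a rational point if $m>(3\ell-1)d^2-d+4\ell+1$. We replace this by the optimal threshold $m>\ell d^2$. More precisely, let $g=\gcd(\ell,m)$. There is a rational point if $m\geq gd^2+\ell$, there is a zero-cycle of degree one if $m>gd^2$, and for every $m\leq gd^2$ there is a smooth example with no rational point. The results extend to complete intersections.
\end{abstract}

\maketitle

\section{Statement of the Theorem}\label{sec-state}

Starr and Xu \cite[Theorem 1.5]{SX} proved that four classes of varieties over a global function field have rational points once the elementary obstruction vanishes. The first three classes, namely complete intersections of low degree, Grassmannians and projective homogeneous spaces, recover classical theorems. The fourth consists of hypersurfaces of degree $d$ in twists of $\Gr(\ell,m)$ with
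\begin{equation}\label{eq-SX}
(3\ell-1)d^2-d<m-4\ell-1 .
\end{equation}
They note that there are counterexamples with $m=\ell d^2$, which leaves a factor of about $3$ undecided. We remove this factor, and we also find the exact range of $(\ell,m)$ for zero-cycles of degree one when $d$ and $\gcd(\ell,m)$ are powers of one prime.

\begin{defn}\label{defn-type}
Let $1\leq \ell\leq m/2$. A \emph{twisted Grassmannian of type $(\ell,m)$} over a field $K$ is a projective $K$-scheme $Y$ that becomes isomorphic to $\Gr(\ell,m)$ over a separable closure $K^s$. It has \emph{vanishing elementary obstruction}, or equivalently a universal torsor, if the Pl\"ucker sheaf descends to an invertible sheaf $\OO(1)$ on $Y$. A \emph{subscheme of type $(d_1,\dots,d_b)$} is then the zero scheme $X$ of sections $f_i\in H^0(Y,\OO(d_i))$, $d_i\geq1$. It may be singular or of excess dimension. Put
$$
g=\gcd(\ell,m),\qquad \delta=d_1^2+\dots+d_b^2 .
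$$
\end{defn}

\begin{thm}\label{thm-main}
Let $K$ be a global function field. Consider pairs $X\subset Y$ over $K$, where $Y$ is a twisted Grassmannian of type $(\ell,m)$ with vanishing elementary obstruction and $X$ has type $(d_1,\dots,d_b)$.
\begin{enumerate}
\item[(i)] If $m\geq g\delta+\ell$, then $X$ has a $K$-point. This applies whenever $m>\ell\delta$.
\item[(ii)] If $m>g\delta$ and every $d_i\geq2$, then for every prime $p$, $X$ has a point over a constant field extension of $K$ of degree prime to $p$. Hence $X$ has a zero-cycle of degree $1$.
\item[(iii)] If $m\leq g\delta$, there is a pair in which $X$ is a smooth complete intersection with no $K$-point. If moreover $b=1$, and $g$ and $d_1$ are powers of a prime $p$, there is a pair in which every closed point of $X$ has degree divisible by $p$.
\end{enumerate}
\end{thm}

The proof is assembled at the end of Section \ref{sec-ex}. There is no restriction on the characteristic or on the constant field, and $p$ may equal the characteristic. By (i) and (iii), for $\delta\geq 2$ the largest $m$ admitting a counterexample is exactly $\ell\delta$. When $\ell$ divides $m$, these two parts decide every case.

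\begin{rmk}\label{rmk-open}
One would like to replace the hypothesis of (i) by $m>g\delta$. We have neither proved nor disproved this. In the range $g\delta<m<g\delta+\ell$, which is empty when $\ell$ divides $m$, we obtain only the zero-cycles of (ii). The first such hypersurface is a quadric section of $\Gr(2,5)$.
\end{rmk}

\begin{rmk}\label{rmk-hist}
The three parts relate to earlier work as follows.
\begin{enumerate}
\item[(i)] For $\ell=1$ this is Lang's theorem \cite{Lang}, and for $b=0$ it is Case 2 of \cite[Theorem 1.5]{SX}. We use both. Inequality \eqref{eq-SX} comes from Findley's work on rational simple connectedness \cite{Findley}. It reappears over other fields in \cite[Theorem 1.3]{Starr}, and we know of no improvement in the literature. Our proof is short and does not lift to characteristic $0$. It counts variables as in the classical proof that reduced norms are surjective over $C_2$ fields.
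\item[(ii)] Most of the paper is devoted to this part. Detecting points by Euler characteristics modulo $p$ is an idea of Esnault--Levine--Wittenberg \cite{ELW} and Wittenberg \cite{Wit}. The computation on the Quot scheme follows Marian and Oprea's proof of the Vafa--Intriligator formula \cite{MO}; see \cite{SZ} for a $K$-theoretic version. Here we need it modulo $p$ and for modules over an order in a division algebra. Tian and Xu \cite[Theorem 1.4]{TX} prove a local-global principle for zero-cycles, away from the characteristic, on smooth separably rationally connected varieties having a smooth projective model. That theorem takes local zero-cycles as input, and we do not use it.
\item[(iii)] Counterexamples with $m=\ell d^2$ are mentioned in \cite[Remark 1.6]{SX}. Ours combine reduced norms with Moore determinants.
\end{enumerate}
\end{rmk}

\section{Division Algebras and Rational Points}\label{sec-points}

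We use two theorems about a global function field $K$.
\begin{enumerate}
\item[(L)] Forms of degrees $d_1,\dots,d_b$ in more than $\sum d_i^2$ variables have a nontrivial common zero over $K$ \cite[Corollary, p.~378]{Lang}.
\item[(G)] A twisted Grassmannian over $K$ with vanishing elementary obstruction has a $K$-point \cite[Theorem 1.5, Case 2]{SX}.
\end{enumerate}

\begin{notat}\label{notat-GrD}
Let $D$ be a central division algebra of degree $e$ over a field $K$, and let $0<k<n$. Denote by $\Gr_D(k,n)$ the variety of right $D$-submodules of $D^n$ of rank $k$. It is a form of $\Gr(ke,ne)$. It is the quotient by $\mathbf{GL}_k(D)$ of the full rank locus in $\Mat_{n\times k}(D)$, and $\OO(1)$ is associated to the reduced norm. The complement of the full rank locus has codimension at least $2$. So a section of $\OO(d)$ is the same as a polynomial $f$ on the $K$-vector space $\Mat_{n\times k}(D)$ with
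\begin{equation}\label{eq-semi}
f(MG)=f(M)\Nrd(G)^d,\qquad G\in \mathbf{GL}_k(D).
\end{equation}
\end{notat}

The automorphism group of $\Gr(\ell,m)$ is $\mathbf{PGL}_m$, except that duality gives a second component when $m=2\ell\geq4$ \cite{Dem}. Thus for $m\neq2\ell$, a twisted Grassmannian $Y$ is the generalized Severi--Brauer variety of a central simple algebra of degree $m$. If $Y$ has a rational point, then the index $e$ of this algebra divides $\ell$ \cite[Proposition 1.17]{KMRT}, and
\begin{equation}\label{eq-inner}
Y\cong \Gr_D(k,n),\qquad \ell=ke,\quad m=ne,\quad e\mid g .
\end{equation}

\begin{prop}\label{prop-inner}
Over a global function field $K$, every subscheme of $\Gr_D(k,n)$ of type $(d_1,\dots,d_b)$ with $\delta\leq n-k$ has a $K$-point.
\end{prop}

\begin{proof}
Write $D^n=D^{k-1}\oplus D^{n-k+1}$. Let $M(w)$ be the matrix whose columns are the standard basis of the first summand followed by a vector $w$ of the second. Scaling the last column by $c\in K^\times$ has reduced norm $c^e$. By \eqref{eq-semi}, $f_i(M(w))$ is therefore a form of degree $ed_i$ in the $e^2(n-k+1)$ coordinates of $w$. Since $\sum(ed_i)^2\leq e^2(n-k)$, these forms have a common zero $w\neq0$ by (L). As $D$ is a division algebra, $M(w)$ has full rank.
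\end{proof}

\begin{prop}\label{prop-outer}
Let $Y$ be a twisted Grassmannian of type $(\ell,2\ell)$ over a global function field $K$, with $Y(K)\neq\emptyset$. Every $f\in H^0(Y,\OO(1))$ vanishes at a $K$-point.
\end{prop}

\begin{proof}
Use induction on $\ell$. Since $Y$ is homogeneous under a reductive group, $Y(K)$ is Zariski dense. Choose $K$-points that correspond over $K^s$ to complementary subspaces $W_0$ and $W_1$. The subspaces $W$ with $W\cap W_1=0$ are the graphs $W_h$ of the maps $h\in\Hom(W_0,W_1)$. Automorphisms of the Grassmannian fixing $W_0$ and $W_1$ act linearly on this space. So it descends to a $K$-vector space of dimension $\ell^2$, open in $Y$, whose complement is the zero locus of some $f_\infty\in H^0(Y,\OO(1))$.

The function $f/f_\infty$ is a polynomial in $h$ of degree at most $\ell$. Its part of degree $\ell$ is $c\det h$, and $c=0$ exactly when $f$ vanishes at $W_1$. So assume $c\neq0$. Homogenize with a new variable $z$. By (L), the resulting form of degree $\ell$ has a nontrivial zero $(h,z)$. If $z\neq0$ we are done. Otherwise $h$ has rank $j$ with $0<j<\ell$. The subvariety
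$$
\{W:\ W_0\cap W_h\subset W\subset W_0+W_h\}
$$
is defined over $K$, since duality exchanges the two conditions. It is a twisted Grassmannian of type $(j,2j)$ containing $W_0$, and $\OO(1)$ restricts to its Pl\"ucker sheaf. The induction hypothesis applies to it.
\end{proof}

\begin{rmk}
These proofs use only (L) and a rational point of $Y$. So Theorem \ref{thm-main}(i) also holds over the function field of a surface over an algebraically closed field, provided $Y$ has a rational point.
\end{rmk}

\section{Quot Schemes and Zero-Cycles}\label{sec-quot}

Proposition \ref{prop-inner} moves only one of the $k$ columns of the matrix, and so it loses $k-1$ in the bound. We now recover this loss, one prime at a time. For a positive integer $d$, let $d_{(p)}$ be the largest power of $p$ dividing $d$.

\begin{hyp}\label{hyp-p}
Let $p$ be a prime. Let $F$ be the union of the extensions of degree prime to $p$ of some finite field. Let $C$ be a smooth, projective, geometrically connected $F$-curve, and let $K=F(C)$. Let $D$ be a central division $K$-algebra of degree $e$. Let $0<k<n$, and let $X\subset\Gr_D(k,n)$ be of type $(d_1,\dots,d_b)$. Assume that
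$$
p\nmid n\qquad\text{and}\qquad \delta_p:=\sum_i d_i\cdot (d_i)_{(p)}<n .
$$
\end{hyp}

\begin{thm}\label{thm-p}
Under Hypothesis \ref{hyp-p}, $X$ has a $K$-point.
\end{thm}

If $X(K)$ is empty, then a certain Euler class on a Quot scheme is numerically trivial modulo $p$ (Lemma \ref{lem-vanish}). We contradict this by torus localization. The difficulty is that the fixed loci depend on $C$ and $D$ in a complicated way. We construct a test class that replaces them by products of projective spaces (Proposition \ref{prop-test}).

\subsection{Euler Characteristics Modulo $p$}

Every finite extension of $F$ has $p$-power degree. By Tsen's theorem $D$ is split by such an extension, so $e$ is a power of $p$. By the Lang--Weil estimates, every geometrically integral $F$-variety has an $F$-point.

Write $K_0$ and $G_0$ for the Grothendieck groups of vector bundles and of coherent sheaves. On $K_0$ we use exterior powers $\lambda^j$, symmetric powers $\Sym^j$ and Adams operations $\psi^j$. Put $\Sym_z=\sum_j z^j\Sym^j$ and $\lambda_{-1}=\sum_j(-1)^j\lambda^j$.

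\begin{lem}[cf.\ \cite{ELW,Wit}]\label{lem-chi}
Let $Z$ be a projective $F$-scheme and let $Z^o$ be an open subscheme containing $Z(F)$. If $\alpha\in G_0(Z)$ vanishes in $G_0(Z^o)/p$, then $p$ divides $\chi(Z,\alpha)$.
\end{lem}

\begin{proof}
Modulo $p$, the class $\alpha$ comes from $Z\setminus Z^o$. By d\'evissage it is then a combination of direct images of sheaves $\OO_V$, where $V$ is normal, integral, projective and has no $F$-point. Such a $V$ is not geometrically integral. As $F$ is perfect, $H^0(V,\OO_V)$ is a nontrivial extension of $F$. The cohomology groups of $\OO_V$ are vector spaces over this extension.
\end{proof}

\begin{defn}
For $Z$ projective over $F$, let $\NN(Z)$ be the quotient of $K_0(Z)$ by the ideal of classes $\alpha$ such that $p$ divides $\chi(Z,\alpha\gamma)$ for all $\gamma\in G_0(Z)$.
\end{defn}

This is an $\FF_p$-algebra, contravariant in $Z$ by the projection formula. By Lemma \ref{lem-chi}, a class that vanishes in $K_0(Z^o)/p$ for some open $Z^o\supset Z(F)$ vanishes in $\NN(Z)$.

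\subsection{Submodules of Rank One}

\begin{notat}
Fix a sheaf of maximal orders $\DD$ in $D$, and put $\chi_0=\chi(C,\DD)$. Fix a point $\infty\in C(F)$ at which $\DD$ is Azumaya. Since $F$ has trivial Brauer group, the completion of $\DD$ at $\infty$ can be identified with $\Mat_e(F[[\tau]])$. Fix $s_*\geq0$ with $H^1(C,\DD(s\infty))=0$ for all $s\geq s_*$.

Modules are right $\DD$-modules, and $\Hom$ is taken over $\DD$. For a flat family $S$ of torsion-free modules on $C\times Z$, with projection $\pi$ to $Z$, put
$$
S_\infty=S|_{\{\infty\}\times Z},\qquad E(S)=\bigl(R\pi_*S(s_*\infty)\bigr)^\vee\in K_0(Z).
$$
\end{notat}

The order $\DD$ is hereditary, and it stays so after extension of the perfect field $F$. Hence torsion-free modules are locally projective. The submodules $S$ of a torsion-free module $\VV$ with given Hilbert polynomial form a closed subscheme of the usual Quot scheme. By local projectivity they deform locally on $C$ without obstruction. So the tangent space at $S$ is $H^0(\sHom(S,\VV/S))$, and the obstructions lie in $H^1(\sHom(S,\VV/S))$.

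In particular, the scheme $Z_\nu$ of submodules $S\subset\DD$ with $\dim_F\DD/S=\nu$ is smooth and projective. Let $\PP_s$ be the projective space of lines in $H^0(\DD(s\infty))$, and write $\xi=\OO_{\PP_s}(1)$. Let $\PP_s^o$ be the open set of sections whose reduced norm is not identically zero. Since $D$ is a division algebra, $\PP_s^o$ contains $\PP_s(F)$.

\begin{lem}\label{lem-unif}
There is a power $N_0$ of $p$, independent of $\nu$, with the following property. Put $N=e^2N_0$. On $Z_\nu$ put $E=E(S)$ and $\Lambda=(\det S_\infty^\vee)^{N_0}$, and let $\rho=\chi_0+e^2s_*-\nu$ be the rank of $E$. Then in $\NN(Z_\nu)$:
\begin{enumerate}
\item[(a)] $(\lambda^jS_\infty^\vee)^{N_0}=0$ for $0<j<e^2$;
\item[(b)] $(\Sym^jE)^N=\binom{\rho+j-1}{j}\Lambda^j$ for $j\geq0$;
\item[(c)] $\Sym^j(\psi^{1+aN}E)=\Lambda^{aj}\Sym^jE$ for $a,j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the Quot scheme of $\OO_C$-module quotients of $\DD^\vee$ of length at most $e^2-\chi_0$. Let $S_B$ be the $\OO$-dual of its universal subsheaf. Choose an iterated flag bundle $B'\to B$ on which $R\pi_*S_B$ and $(S_B)_\infty$ are integer combinations of line bundles. The map $K_0(B)/p\to K_0(B')/p$ is injective. Take $N_0>\dim B'$. Classes of rank $0$ on $B'$ have vanishing $N_0$-th power, so
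\begin{equation}\label{eq-frob}
\alpha^{N_0}=\operatorname{rank}\alpha\qquad\text{for all }\alpha\in K_0(B')/p .
\end{equation}

Given $\nu$, choose $s\in\ZZ$ with $1\leq\chi_0-\nu+e^2s\leq e^2$. The middle term is $\chi(S(s\infty))$. Let $Z'\subset Z_\nu\times\PP_s$ be the closed subscheme of pairs $(S,w)$ with $w\in H^0(S(s\infty))$. Its fibers over $Z_\nu$ are nonempty projective spaces. So every point of $Z_\nu$ lifts with the same residue field, and $G_0(Z')\to G_0(Z_\nu)$ is surjective. Therefore $\NN(Z_\nu)\to\NN(Z')$ is injective. It thus suffices to prove the identities in $K_0/p$ of the open part of $Z'$ lying over $\PP_s^o$.

There $w$ defines a fiberwise injective map $\DD\to S(s\infty)\otimes\xi$, of colength at most $e^2-\chi_0$. Its dual defines a morphism to $B$, and $S\cong S_B(-s\infty)\otimes\xi^{-1}$. Hence $S_\infty^\vee=\xi\cdot(S_B)_\infty^\vee$ and $E=\xi E_B$, where
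$$
E_B=(R\pi_*S_B)^\vee+(s_*-s)(S_B)_\infty^\vee .
$$
Now \eqref{eq-frob} gives $\Lambda=\xi^N$ and (b). It gives (a) because $p$ divides $\binom{e^2}{j}$. It also gives $L^{1+aN}=L$ modulo $p$ for every line bundle $L$ on $B'$. Thus $\Sym_z(\psi^{1+aN}E_B)=\Sym_z(E_B)$ modulo $p$, and (c) follows.
\end{proof}

Put $a_0=\max(0,1-\chi_0)$. For $\nu=e^2s$, the rule $w\mapsto w\DD(-s\infty)$ defines a morphism $\phi:\PP_s^o\to Z_\nu$, with $\phi^*S=\DD(-s\infty)\boxtimes\xi^{-1}$.

\begin{lem}\label{lem-point}
Let $s\geq s_*$, $\nu=e^2s$ and $r\geq a_0$. Let $\alpha\in K_0(Z_\nu)$, and let $\alpha'\in K_0(\PP_s)$ restrict to $\phi^*\alpha$. Then
$$
\chi\bigl(Z_\nu,\ \alpha\cdot\Sym^r(E+(s-s_*)S_\infty^\vee)\bigr)\equiv\chi(\PP_s,\ \alpha'\xi^r)\pmod p .
$$
The same holds on a product of such schemes $Z_\nu$, for any class $\alpha$ on the product, with one symmetric power for each factor.
\end{lem}

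\begin{proof}
The sheaf $\mathcal T=\pi_*((\DD/S)(s\infty))$ is locally free of rank $\nu$. On $Z_\nu\times\PP_s$, reduction of $w$ modulo $S(s\infty)$ is a section of $\mathcal T\boxtimes\xi$. Let $\kappa$ be its Koszul class. We compute $\chi(\alpha\kappa\xi^r)$ using each projection.

Over $\PP_s^o$, the section vanishes exactly when $w\DD(-s\infty)\subset S$, and this inclusion is an equality because the colengths agree. So the zero scheme is the graph of $\phi$. Its codimension is $\dim\Hom(\DD(-s\infty),\DD/S)=\nu$, so the section is regular there. Thus the direct image of $\alpha\kappa\xi^r$ on $\PP_s$ agrees with $\alpha'\xi^r$ over $\PP_s^o$. Lemma \ref{lem-chi} gives the right side.

Put $c=h^0(\DD(s\infty))=\chi_0+\nu$. For $0\leq j\leq\nu$ we have $r-j>-c$, so $\xi^{r-j}$ has no higher cohomology. Hence the direct image of $\kappa\xi^r$ on $Z_\nu$ is
$$
\sum_j(-1)^j\lambda^j(\mathcal T^\vee)\,h^0(\xi^{r-j})=\Sym^r(c-\mathcal T^\vee).
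$$
Finally $c-\mathcal T^\vee=(R\pi_*S(s\infty))^\vee=E+(s-s_*)S_\infty^\vee$. For a product, use the direct sum of the sections.
\end{proof}

\subsection{Submodules of Rank $k$}

\begin{notat}
Let $T=\mathbb G_m^n$, with basic characters $t_1,\dots,t_n$, and let $\VV=\bigoplus_j\DD\otimes t_j^{-1}$. For $s\geq 0$, let $Q_s$ be the projective $T$-scheme of submodules $S\subset\VV$ of $\OO_C$-rank $ke^2$ with $\chi(S)=k\chi_0-e^2s$. Fix an idempotent $\iota\in\Mat_e(F)$ of rank one. Then $S_\infty\iota$ is locally free of rank $ke$. Put $H=\det(S_\infty\iota)^\vee$.
\end{notat}

\begin{lem}\label{lem-vanish}
If $X(K)$ is empty, there is an integer $c\geq0$ such that for every $s$ the class
$$
\Theta_s=\prod_{i=1}^b(1-H^{-d_i})^{d_ies+c}
$$
vanishes in $\NN(Q_s)$.
\end{lem}

\begin{proof}
Over the completion $K_\infty$, write each $f_i$ as a form in the Pl\"ucker coordinates of $\Gr(ke,ne)$. Scale $f_i$ so that the coefficients lie in $F[[\tau]]$. For each place $v\neq\infty$, choose $c_v\geq0$ such that every $f_i$ has valuation at least $-c_v$ on matrices over the completed order $\DD_v$. We may take $c_v=0$ for almost all $v$. Let $c>\sum c_v\deg v$.

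Put $r_i=d_ies+c$. Over $\operatorname{Spec}F[\tau]/(\tau^{r_i})\times Q_s$ we have a map $S\iota\to\OO^{ne}$. Applying $f_i$ to its maximal minors gives a section of $\det(S\iota)^{-d_i}$. The direct image of this line bundle on $Q_s$ has class $r_iH^{d_i}$. So we obtain a section of a vector bundle on $Q_s$ whose Koszul class is $\Theta_s$. It suffices to show that this section vanishes at no $F$-point.

Suppose it vanishes at $S$. Let $M\in\Mat_{n\times k}(D)$ be a basis of the generic fiber of $S$. Lattices over the maximal order $\DD_v$ are determined up to isomorphism by their generic fibers \cite[\S18]{Reiner}. So $S_v$ has a basis $MG_v$ with $G_v\in\mathbf{GL}_k(D_v)$. The determinant of $G_v$ on $D_v^k$ is $\Nrd(G_v)^e$. Comparing $\chi(S)$ with $\chi(\DD^k)$ therefore gives $\sum_v v(\Nrd G_v)\deg v=es$. If $f_i(M)\neq0$, then \eqref{eq-semi} and the product formula give
$$
d_ies=\sum_v v(f_i(MG_v))\deg v\ \geq\ r_i-\sum_{v\neq\infty}c_v\deg v\ >\ d_ies .
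$$
This is absurd. So every $f_i(M)$ vanishes, and $M$ defines a $K$-point of $X$.
\end{proof}

The scheme $Q_s$ may be singular, so we use a virtual structure sheaf. Choose $j$ so that $H^1(\sHom(S,\VV(j\infty)))=0$ for all $S$ in $Q_s$. Let $U$ be the open subscheme of the Quot scheme of $\VV(j\infty)$ defined by this vanishing. Then $U$ is smooth. Inside $U$, the scheme $Q_s$ is the zero scheme of the tautological section of the vector bundle $\mathcal E$ with fibers $\Hom(S,\VV(j\infty)/\VV)$. The Koszul complex of this section defines $\OO^{\rm vir}\in G_0^T(Q_s)$. For $\beta\in K_0^T(Q_s)/p$, put
$$
\langle\beta\rangle_s=\chi^T(Q_s,\OO^{\rm vir}\otimes\beta)\in\FF_p[t_1^{\pm1},\dots,t_n^{\pm1}].
$$
Its value at $t=1$ is the ordinary Euler characteristic modulo $p$.

A $T$-fixed submodule has the form $\bigoplus_j S_j\otimes t_j^{-1}$ with $S_j\subset\DD$. At an $F$-point, every nonzero $S_j$ has finite colength, because $D$ is a division algebra. So all fixed $F$-points lie in the open and closed subschemes
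$$
\Phi=\prod_{i\in I}Z_{\nu_i}\subset Q_s^T,\qquad I\subset\{1,\dots,n\},\quad |I|=k,\quad \sum_{i\in I}\nu_i=e^2s .
$$

\begin{lem}\label{lem-loc}
In $\FF_p(t_1,\dots,t_n)$ we have $\langle\beta\rangle_s=\sum_\Phi\chi\bigl(\Phi,\ \beta|_\Phi/\lambda_{-1}(\mathsf N^\vee)\bigr)$, where
$$
\mathsf N=\sum_{i\in I}\sum_{j\neq i}t_it_j^{-1}R\pi_*\sHom(S_i,\DD)-\sum_{i,l\in I,\ i\neq l}t_it_l^{-1}R\pi_*\sHom(S_i,S_l).
$$
\end{lem}

\begin{proof}
By Thomason's theorem \cite{Tho}, the map $G_0^T(Q_s^T)\to G_0^T(Q_s)$ becomes bijective after inverting $1-t$ for all nontrivial characters $t$. These elements are nonzero modulo $p$. By the self-intersection formula for the smooth subscheme $U^T\subset U$, the preimage of $\OO^{\rm vir}$ is the restriction of the Koszul complex to $U^T$, divided by $\lambda_{-1}$ of the conormal bundle. The components of $Q_s^T$ without $F$-points contribute $0$, by Lemma \ref{lem-chi}.

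On $U^T$ the section lies in the fixed part of $\mathcal E$. It is transverse to zero along $\Phi$, since $H^1(\sHom(S_i,\DD/S_i))=0$. So the fixed part of the Koszul complex gives $\OO_\Phi$. What remains is $1/\lambda_{-1}(\mathsf N^\vee)$, where $\mathsf N$ is the moving part of $T_U-\mathcal E=R\pi_*\sHom(S,\VV)-R\pi_*\sHom(S,S)$.
\end{proof}

\begin{notat}
Fix a power $N_1$ of $p$ with $N_1\geq a_0+N$ and $N_1>s_*$, and put $N_2=e^2N_1$. For variables $y_1,\dots,y_k$ put
$$
\Delta(y)=\prod_{i\neq l}\ \prod_{0<j<N_2}(y_i^j-y_l^j).
$$
In symmetric expressions attached to $\Phi$, we index the $k$ variables by $I$.
\end{notat}

\begin{prop}\label{prop-test}
For every sufficiently large integer $A$ the following holds. For every $s$ and every symmetric polynomial $\Psi(\xi_1,\dots,\xi_k)$ over $\FF_p[t_1^{\pm1},\dots,t_n^{\pm1}]$, there is a class $\beta\in K_0^T(Q_s)/p$ such that, for every Laurent polynomial $\Theta$ in one variable over $\FF_p$,
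\begin{multline}\label{eq-res}
\langle\beta\,\Theta(H)\rangle_s=\sum_{I}\sum_{(s_i)}\ \Res_{\xi_i=t_i,\ i\in I}\ \Delta(\xi^N)^A\,\Psi(\xi)\,\Theta\Bigl(\prod_i\xi_i^e\Bigr)\\
\times\frac{\prod_{i\neq l}(1-\xi_l/\xi_i)^{\chi_0+e^2(s_i-s_l)}}{\prod_{i}\prod_{j=1}^n(1-t_j/\xi_i)^{\chi_0+e^2s_i}}\ \prod_{i}\xi_i^{a_0-1}d\xi_i .
\end{multline}
Here $i,l$ range over $I$, and the inner sum is over $s_i\in s_*+N_1\ZZ_{\geq0}$ with $\sum s_i=s$.
\end{prop}

\begin{proof}
\emph{Construction of $\beta$.} Let $\mathcal R$ be the polynomial ring over $\FF_p[y_1^{\pm1},\dots,y_k^{\pm1}]$ in variables $u_{a,j}$, where $0\leq a<k$ and $0<j<N_2$. Consider the multiplicative group of power series in $z$ over $\mathcal R[1/\Delta]$ with constant term $1$, taken modulo $z^{N_2}$. This is the additive group of truncated big Witt vectors. It has commuting endomorphisms $[y_i]:v(z)\mapsto v(y_iz)$. On the $j$-th graded piece of the $z$-adic filtration, $[y_i]-[y_l]$ acts by $y_i^j-y_l^j$. So it is invertible for $i\neq l$. By the Vandermonde determinant, there are unique elements $v_i=\sum_jv_{i,j}z^j$ of this group with
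\begin{equation}\label{eq-vdm}
1+\sum_ju_{a,j}z^j=\prod_{i=1}^kv_i(y_i^az),\qquad 0\leq a<k .
\end{equation}
Permuting the $y_i$ permutes the $v_i$.

Choose integers $c_j$ such that, as polynomials in $\rho$,
$$
\binom{\rho-\chi_0-1}{N_2-1}=\sum_{0\leq j<N_2}c_j\binom{\rho+j-1}{j}.
$$
By Lucas's theorem, the left side is $1$ modulo $p$ if $\rho\equiv\chi_0\pmod{N_2}$, and $0$ modulo $p$ otherwise. Put $\epsilon_i=\sum_jc_jv_{i,j}^Ny_i^{-j}$.

Take $A$ so large that $\Delta^A\prod_i\epsilon_iv_{i,a_0+r_i}$ lies in $\mathcal R$ for all $r\in\{0,\dots,N-1\}^k$. Write $\Psi=\sum_r\Psi_r(\xi_1^N,\dots,\xi_k^N)\prod_i\xi_i^{r_i}$, summing over these $r$. The element
$$
\Delta(y)^A\sum_r\Psi_r(y)\prod_i\epsilon_i\,v_{i,a_0+r_i}
$$
is symmetric in the $y_i$. So it is a polynomial in the $t_j^{\pm1}$, the $u_{a,j}$, the elementary symmetric functions $\varsigma_j(y)$, and $\varsigma_k^{-1}$. Define $\beta$ by substituting
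$$
u_{a,j}=\Sym^j\bigl(\psi^{1+aN}E(S)\bigr),\qquad \varsigma_j=(\lambda^{je^2}S_\infty^\vee)^{N_0}.
$$

\emph{Restriction to $\Phi$.} We work in $\NN(\Phi)\otimes\FF_p(t)$. Let $E_i$ and $\Lambda_i$ be the classes of Lemma \ref{lem-unif} on the factor $Z_{\nu_i}$. Then $E(S)=\sum_i t_iE_i$. By part (a) of that lemma, the substitution for $\varsigma_j$ is induced by $y_i\mapsto t_i^N\Lambda_i$. The image of $\Delta$ is a unit, because $\Lambda_i-1$ is nilpotent. By part (c), the series $\Sym_z(t_iE_i)$ solve \eqref{eq-vdm}. By uniqueness they are the images of the $v_i$. By part (b), $\epsilon_i$ maps to $1$ if $\nu_i\equiv e^2s_*\pmod{N_2}$, and to $0$ otherwise.

So $\Phi$ contributes only if $\nu_i=e^2s_i$ with $s_i\in s_*+N_1\ZZ_{\geq0}$ for every $i\in I$. In that case
$$
\beta|_\Phi=\Delta(y)^A\sum_r\Psi_r(y)\prod_i\Sym^{a_0+r_i}(t_iE_i),\qquad y_i=t_i^N\Lambda_i .
$$

\emph{Passage to projective spaces.} For every class $\alpha$ we have $\Sym_z(N_1\alpha)\equiv1$ modulo $(p,z^{N_1})$. Since $a_0+r_i<N_1$, we may replace $E_i$ by $E_i+(s_i-s_*)(S_i)_\infty^\vee$ in the last formula. Lemma \ref{lem-point} now moves the term of $\Phi$ in Lemma \ref{lem-loc} to $\prod_i\PP_{s_i}$. Write $\xi_i=t_i\OO_{\PP_{s_i}}(1)$. Each factor $\Sym^{a_0+r_i}(t_iE_i)$ is replaced by $\xi_i^{a_0+r_i}$. The classes $y_i$ and $H$ pull back to $\xi_i^N$ and $\prod_i\xi_i^e$, and $\mathsf N$ pulls back to
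$$
\sum_i\sum_{j\neq i}(\chi_0+e^2s_i)\,\xi_i/t_j-\sum_{i\neq l}\bigl(\chi_0+e^2(s_i-s_l)\bigr)\,\xi_i/\xi_l .
$$
Formula \eqref{eq-res} follows from $\chi(\PP^{c-1},\varphi(\xi))=\Res_{\xi=1}\varphi(\xi)(1-\xi^{-1})^{-c}\,d\xi/\xi$, applied with $c=\chi_0+e^2s_i$.
\end{proof}

\subsection{The Residue Computation}

\begin{proof}[Proof of Theorem \ref{thm-p}]
Suppose that $X(K)$ is empty. By Lemma \ref{lem-vanish}, $\langle\beta\Theta_s\rangle_s$ vanishes at $t=1$ for all $s$ and $\beta$. We shall choose $s$ and $\Psi$ so that \eqref{eq-res} contradicts this. Put $x_i=\xi_i-1$ and $\theta_j=t_j-1$, and put
$$
P(x)=\prod_{j=1}^n(x-\theta_j),\qquad \dd=\prod_{i\neq l}(x_i-x_l),\qquad h=x_1+\dots+x_k .
$$
Take $s=ks_*+N_1\sigma$. Then $s_i=s_*+N_1\sigma_i$ with $\sigma_i\geq0$ and $\sum\sigma_i=\sigma$.

\emph{Step 1. Leading terms.} We examine the factors of \eqref{eq-res} near $x=\theta=0$. Up to a monomial in $\xi$, the denominator is $\prod_iP(x_i)^{c_*+N_2\sigma_i}$, where $c_*=\chi_0+e^2s_*>0$. Next,
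$$
\prod_{i\neq l}(1-\xi_l/\xi_i)^{e^2(s_i-s_l)}=\prod_{i<l}(-\xi_l/\xi_i)^{e^2(s_i-s_l)}
$$
is a monomial times the sign $(-1)^{e^2(k-1)s}$, which does not depend on $(s_i)$. The product $\Delta(\xi^N)^A\prod_{i\neq l}(1-\xi_l/\xi_i)^{\chi_0}$ equals $\dd^{B_0}$ times a unit at $x=0$. Here $B_0$ is independent of $s$, and we may assume $B_0\geq0$ by enlarging $A$. Finally, in characteristic $p$ the lowest term of $1-\prod_i\xi_i^{-ed}$ is a nonzero multiple of $h^{ed_{(p)}}$. So the lowest term of $\Theta_s$ is a nonzero multiple of $h^{R_0}$, where
\begin{equation}\label{eq-R0}
R_0=\sum_{i=1}^b e\,(d_i)_{(p)}(d_ies+c)=N_2\,\delta_p\,\sigma+O(1)\qquad(\sigma\to\infty).
\end{equation}

Fix $B_1\geq1$ with $N_2B_1\geq B_0$. Suppose given an integer $R$ and a homogeneous symmetric polynomial $\Gamma(x)$ over $\FF_p$ such that
\begin{equation}\label{eq-cond}
\deg(\dd^{B_1}h^R\Gamma)=n\sigma-k\qquad\text{and}\qquad N_2R\geq R_0 .
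\end{equation}
Apply Proposition \ref{prop-test} to the polynomial
$$
\Psi=\dd^{N_2B_1-B_0}\,h^{N_2R-R_0}\,\Gamma^{N_2}\prod_ix_i^{N_2-1}P(x_i)^{c_*}.
$$
The lowest homogeneous part in $(x,\theta)$ of the form in \eqref{eq-res} is
$$
\gamma\,\varphi^{N_2}\prod_ix_i^{N_2-1}dx_i,\qquad \varphi=\frac{\dd^{B_1}h^R\Gamma}{\prod_iP(x_i)^{\sigma_i}},
$$
where $\gamma\in\FF_p^\times$ is independent of $I$ and $(\sigma_i)$. By \eqref{eq-cond}, its residue is homogeneous of degree $0$ in $\theta$. Its residue is also $\gamma(\Res\varphi\,dx)^{N_2}$. Indeed, $\varphi^{N_2}$ is a Laurent series in the $(x_i-\theta_i)^{N_2}$, while $x_i^{N_2-1}$ is a monic polynomial of degree $N_2-1$ in $x_i-\theta_i$.

Replace $(x,\theta)$ by $(\varepsilon x,\varepsilon\theta)$, and compare constant terms in $\FF_p(\theta)[[\varepsilon]]$. Since the left side of \eqref{eq-res} is a Laurent polynomial in $t$, we obtain
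\begin{equation}\label{eq-J}
\langle\beta\Theta_s\rangle_s\big|_{t=1}=\gamma J^{N_2},\qquad
J=\sum_I\sum_{(\sigma_i)}\ \Res_{x_i=\theta_i,\ i\in I}\varphi\,dx .
\end{equation}

\emph{Step 2. Evaluation of $J$.} Terms with some $\sigma_i=0$ have no residue. Let $\omega_j\in\FF_p(\theta)[[q]]$ be the root of $P(x)=q$ with constant term $\theta_j$. Summing the geometric series $\sum_{\sigma_i\geq1}q^{\sigma_i-1}P^{-\sigma_i}=1/(P-q)$ shows that $J$ is the coefficient of $q^{\sigma-k}$ in
\begin{equation}\label{eq-VI}
\sum_I\frac{(\dd^{B_1}h^R\Gamma)(\omega_I)}{\prod_{i\in I}P'(\omega_i)}
=\sum_I\frac{(\dd^{B_1-1}h^R\Gamma)(\omega_I)}{\prod_{i\in I,\ j\notin I}(\omega_i-\omega_j)} .
\end{equation}
As a function of independent variables $\omega_1,\dots,\omega_n$, the right side is a symmetric polynomial, because the poles along $\omega_i=\omega_j$ cancel in pairs. By \eqref{eq-cond} it is homogeneous of degree $n(\sigma-k)$. So it is a weighted homogeneous polynomial in $\theta$ and $q$, where $q$ has weight $n$. Its coefficient of $q^{\sigma-k}$ is its value at $\theta=0$, $q=1$. Thus $J$ is the right side of \eqref{eq-VI} evaluated at the $n$-th roots of unity $\omega_1,\dots,\omega_n\in\overline{\FF}_p$. These are distinct, since $p\nmid n$.

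\emph{Step 3. Choice of $\Gamma$, $R$ and $\sigma$.} Let the $\omega_j$ now be these roots of unity. Since $0<k<n$, exchanging one element of $I$ changes $h(\omega_I)$. So $h(\omega_{I_0})\neq0$ for some $I_0$. Let $R$ range over the positive multiples of the order of $\FF_p(\omega_1,\dots,\omega_n)^\times$. Then the sum \eqref{eq-VI} does not depend on $R$.

Some symmetric polynomial over $\overline{\FF}_p$ is nonzero at $\omega_{I_0}$ and zero at every other $\omega_I$. With this polynomial in place of $\Gamma$, the sum \eqref{eq-VI} has exactly one nonzero term. By linearity, the sum is nonzero for some monomial symmetric function $\Gamma$. Fix such a $\Gamma$.

Multiplication by an $n$-th root of unity permutes the $\omega_j$. So the nonvanishing forces the degree of \eqref{eq-VI} in $\omega$ to be divisible by $n$. This says that the first condition in \eqref{eq-cond} defines an integer $\sigma$, and $n\sigma=R+O(1)$ as $R\to\infty$. By \eqref{eq-R0},
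$$
R_0=\frac{\delta_p}{n}\,N_2R+O(1).
$$
Since $\delta_p<n$, the second condition in \eqref{eq-cond} holds for large $R$. Then \eqref{eq-J} is nonzero, which is the desired contradiction.
\end{proof}

\section{Subschemes without Points}\label{sec-ex}

\begin{prop}\label{prop-ex}
Let $K$ be a global function field and $v$ a place of $K$. Let $D$ be a central $K$-algebra of degree $g$ such that $D_v$ is a division algebra. Let $0<k<n\leq\delta$, and put $Y=\Gr_D(k,n)$. There are $l_1,\dots,l_\delta\in H^0(Y,\OO(1))$ with no common zero over any finite extension $L/K_v$ of degree prime to $g\delta$.
\end{prop}

\begin{proof}
Let $K'/K_v$ be unramified of degree $g$, with residue field $\kappa'$. Write $D_v=\bigoplus_{0\leq j<g}K'\Pi^j$, where $\Pi^g=\varpi$ is a uniformizer of $K_v$ and conjugation by $\Pi$ induces a generator $\sigma$ of $\operatorname{Gal}(K'/K_v)$. For $L$ as in the statement, $D_L$ is a division algebra. The valuation of $\sum a_j\Pi^j\in D_L$ is $\min_j(v(a_j)+j/g)$, and these terms lie in distinct cosets of the value group of $L$. So $D_L$ has the same residue field $\kappa'_L$ as $LK'$. Every $L$-point of $Y$ has a basis $M$ over the valuation ring of $D_L$ whose reduction $\overline M$ has rank $k$ over $\kappa'_L$.

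Embed $(\kappa')^n$ linearly in the extension $\kappa''/\kappa'$ of degree $\delta$, and let $\vartheta$ generate its Galois group. The Moore determinant $\det(\vartheta^{a}w_j)_{0\leq a<k,\,1\leq j\leq k}$ is nonzero whenever $w_1,\dots,w_k$ are linearly independent over the fixed field of $\vartheta$. This also applies to the field $\kappa''\otimes_{\kappa'}\kappa'_L$. Hence the $\delta$ coordinates $\mu_1,\dots,\mu_\delta$ of the Moore determinant are linear Pl\"ucker forms over $\kappa'$ that do not all vanish at $\overline M$.

We now lift their norms to $Y$. Split $D_v$ over $\overline{K}_v$ by sending $a\in K'$ to $\operatorname{diag}(\sigma^ja)$ and $\Pi$ to $\varpi^{1/g}$ times a cyclic permutation matrix. Then $M$ becomes a $g\times g$ array of $n\times k$ blocks. This array is integral, and its reduction is block diagonal with blocks $\sigma^j\overline M$. Consider the maximal minors that use $k$ rows from each row of blocks. Our splitting is conjugate by a diagonal matrix to one defined over $K'$, and this conjugation leaves such minors unchanged. So they are sections of $\OO(1)$ over $K'$. Their values at $M$ reduce to the products of one maximal minor of each $\sigma^j\overline M$.

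Thus for each $i$, some integral combination $l_i'$ of these minors satisfies
$$
l_i'(M)\equiv\prod_{0\leq j<g}\sigma^j\bigl(\mu_i(\overline M)\bigr)
$$
for all $L$ and $M$. The right side lies in the residue field of $L$. Choose an integral element $a\in K'$ of trace $1$. Then $\operatorname{Tr}_{K'/K_v}(al_i')$ is defined over $K_v$ and satisfies the same congruence. So does any section $l_i$ over $K$ that is sufficiently close to it. Since some $\mu_i(\overline M)$ is nonzero, some $l_i(M)$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) By (G), $Y$ has a $K$-point, so assume $b\geq1$. If $m=2\ell$, then $g=\ell$ and the hypothesis forces $\delta=1$. This case is Proposition \ref{prop-outer}. Otherwise $Y$ is as in \eqref{eq-inner}, and $e(n-k)=m-\ell\geq g\delta\geq e\delta$. Proposition \ref{prop-inner} gives a $K$-point.

It remains to check that $m>\ell\delta$ implies $m\geq g\delta+\ell$. If $g=\ell$, then $m\geq\ell(\delta+1)$. If $\delta\leq1$, then $g\delta+\ell\leq2\ell\leq m$. In the remaining case $g\leq\ell/2$ and $\delta\geq2$, so $g\delta+\ell\leq\ell\delta<m$.

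(ii) Again assume $b\geq1$. Then $\delta\geq4$, so the hypothesis excludes $m=2\ell$. Fix $p$, and extend the constant field of $K$ to the field $F$ of Hypothesis \ref{hyp-p}. Over the new field, $Y\cong\Gr_D(k,n)$ with $n\geq m/g>\delta$, by (G) and \eqref{eq-inner}.

If $p$ divides $\delta$, put $n'=\delta+1$. Otherwise put $n'=\delta$. In the second case some $d_i$ is not a power of $p$, because all $d_i\geq2$, and so $\delta_p<\delta$. In both cases $p\nmid n'$ and $\delta_p<n'\leq n$. Choose $0<k'<n'$ with $k'\leq k$ and $n'-k'\leq n-k$. The map $W\mapsto W\oplus D^{k-k'}$ embeds $\Gr_D(k',n')$ in $Y$, compatibly with $\OO(1)$. By Theorem \ref{thm-p}, $X$ has a point on this subvariety. That point is defined over a finite constant field extension of degree prime to $p$. As $p$ varies, these degrees have greatest common divisor $1$.

(iii) Fix a place $v$. By the Brauer--Hasse--Noether theorem there are central $K$-algebras $D,D_1,\dots,D_b$, of degrees $g,d_1,\dots,d_b$, that are division algebras at $v$. Put $Y=\Gr_D(\ell/g,m/g)$. It has a $K$-point, so its elementary obstruction vanishes. Since $m/g\leq\delta$, Proposition \ref{prop-ex} provides $l_1,\dots,l_\delta$. Divide them into groups of sizes $d_1^2,\dots,d_b^2$. Let $f_i$ be the reduced norm form of $D_i$ evaluated on the $i$-th group.

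The zero scheme $X$ of the $f_i$ has no point over any extension of $K_v$ of degree prime to $g\delta d_1\cdots d_b$. A closed point of $X$ of degree prime to $p$ would give a point over an extension of $K_v$ of degree prime to $p$. This proves the second assertion.

For the first assertion, $Y(K_v)$ is compact, so having no common $K_v$-zero is a $v$-adically open condition on $(f_1,\dots,f_b)$. The $K$-rational tuples satisfying this condition are therefore Zariski dense. By Bertini's theorem, one of them defines a smooth complete intersection.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[Dem77]{Dem} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem[ELW15]{ELW} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015), 693--718.

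\bibitem[Fin10]{Findley} R.~A. Findley, \emph{Rational curves in low degree hypersurfaces in Grassmannian varieties}, Ph.D. thesis, Stony Brook University, 2010.

\bibitem[KMRT98]{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Lan52]{Lang} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. (2) \textbf{55} (1952), 373--390.

\bibitem[MO07]{MO} A.~Marian and D.~Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136} (2007), 81--113.

\bibitem[Rei75]{Reiner} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[SZ24]{SZ} S.~Sinha and M.~Zhang, \emph{Quantum $K$-invariants via Quot schemes II}, arXiv:2410.23486.

\bibitem[Sta17]{Starr} J.~M. Starr, \emph{Rationally simply connected varieties and pseudo algebraically closed fields}, arXiv:1704.02932.

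\bibitem[SX17]{SX} J.~M. Starr and C.~Xu, \emph{Rational points of rationally simply connected varieties over global function fields}, arXiv:1703.08334.

\bibitem[Tho92]{Tho} R.~W. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\bibitem[TX26]{TX} Z.~Tian and Z.~Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.

\bibitem[Wit15]{Wit} O.~Wittenberg, \emph{Sur une conjecture de Kato et Kuzumaki concernant les hypersurfaces de Fano}, Duke Math. J. \textbf{164} (2015), 2185--2211.

\end{thebibliography}

\end{document}
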